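\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\title[Pencils of norm form equations]{Pencils of norm form equations: a short proof of the polynomial bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} Amoroso, Masser and Zannier have shown that, in a primitive pencil of odd degree with a full set of functional units, the integer solutions of a norm form equation $F_t({\bf x})=q$ on a proper linear subvariety are effectively bounded by $t^C|q|^c$ once $t$ is large. Their proof depends on their bounded height theorem for pencils of finitely generated subgroups. We give a short direct proof. One application of Siegel's Lemma turns the numerical linear relation into a functional one, and a Wronskian then bounds the degrees. The degree of the pencil need not be odd, and the subvariety need not contain the origin.

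\smallskip\noindent
{\tt 2020 MSC codes: 11D57, 11J68.}

\section{Introduction}

Throughout, $P(T,X)$ is an irreducible polynomial with integer coefficients which is monic in $X$, of degree $d$. We denote by $\xi$ a zero of $P$ over $\Q(T)$ and we put $R=\Z[T,\xi]$. For an integer $t$ let $R_t=\Z[X]/(P(t,X))$, and let $f\mapsto f_t$ be the homomorphism $R\to R_t$ sending $T$ to $t$ and $\xi$ to the class of $X$. We shall not need to know whether $P(t,X)$ is irreducible.

For large $t>0$ the complex zeros of $P(t,X)$ are distinct, and they define $d$ homomorphisms $\sigma_1,\ldots,\sigma_d\colon R_t\to\C$. For $\alpha\in R_t$ we set
$$
\Norm\alpha=\prod_i\sigma_i\alpha,\qquad \Tr\alpha=\sum_i\sigma_i\alpha,\qquad |\alpha|=\max_i|\sigma_i\alpha|.
$$
Say $\varrho_1$ of the zeros are real and $2\varrho_2$ are not. These numbers are eventually independent of $t$, and we put $\varrho=\varrho_1+\varrho_2-1$.

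\begin{assumption}\label{ass}
There are units $u_1,\ldots,u_\varrho$ of $R$ such that $u_1^{e_1}\cdots u_\varrho^{e_\varrho}$ $(e_j\in\Z)$ is an algebraic number only if $e_1=\cdots=e_\varrho=0$.
\end{assumption}

This is a consequence of Assumption 1.1 of Amoroso, Masser and Zannier~\cite{AMZ3}, which provides $\varrho$ multiplicatively independent units and implies that a unit which is an algebraic number is a root of unity.

In~\cite{AMZ2} those authors showed, under a further condition on the index of the specialized units, that the solutions of norm $1$ on a proper subvariety come from functional solutions. In~\cite[Theorem 1.3]{AMZ3} they dropped the index condition and bounded the solutions of arbitrary norm on a linear subvariety. Our purpose is to give a short proof of this last result, in the following form.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds and that $\Q(T,\xi)/\Q(T)$ is primitive, that is, has no proper intermediate field. Let $W\subsetneq\A^d$ be a linear subvariety over $\Q(T)$. There are $c,C,t_0$, effectively computable from $P$ and $W$, such that for all integers $t\geq t_0$ and $q\neq0$, every $(x_0,\ldots,x_{d-1})\in W_t(\Z)$ with
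$$
\Norm(x_0+x_1\xi_t+\cdots+x_{d-1}\xi_t^{d-1})=q
$$
satisfies $\max_l|x_l|\leq t^C|q|^c$.
\end{theorem}

In~\cite{AMZ3} the degree $d$ is required to be odd. Here it is arbitrary, and the equations of $W$ may be inhomogeneous. As every linear form can be written as a trace, Theorem~\ref{thm:main} comes down to the next statement.

\begin{theorem}\label{thm:trace}
Under the same hypotheses on $P$, there are effective $c,t_1$ depending only on $P$ such that, for $t\geq t_1$, every $\alpha\in R_t$ of non-zero norm satisfies
$$
|\alpha|\leq\big(t\,|\Norm\alpha|\,(1+|\Tr\alpha|)\big)^c.
$$
\end{theorem}

The proof in~\cite{AMZ3} uses several specialization results from~\cite{AMZ2} and simultaneous approximation to the exponents of a unit, in order to arrive at the bounded height theorem~\cite[Theorem 1.4]{AMZ1}. Most of the work lies in that theorem. It is proved by Thue's method: one constructs functional identities with Siegel's Lemma, differentiates and specializes them, and handles the possible degeneracies by Wronskians and a delicate descent.

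We use none of these results. Siegel's Lemma, divided derivatives and Wronskians remain the tools, but we go in the opposite direction: we start from the numerical solution and lift it to a functional identity. All that has to be non-zero is the auxiliary function itself, so there is no descent. We write
\begin{equation}\label{eq:gamma}
\gamma=u_1^{e_1}\cdots u_\varrho^{e_\varrho},\qquad n=|e_1|+\cdots+|e_\varrho|.
\end{equation}
The $T$-degree of an element of $R$ is the largest degree of its coordinates in the $\Z[T]$-basis $1,\xi,\ldots,\xi^{d-1}$. The trace and norm from $R$ to $\Z[T]$ are again written $\Tr$ and $\Norm$.

\begin{theorem}\label{thm:lift}
There are effective $\lambda,t_2$, depending only on $P$ and $u_1,\ldots,u_\varrho$, with the following property. Let $t\geq t_2$, let $\gamma,n$ be as in~\eqref{eq:gamma}, let $\beta\in R_t$ be non-zero, and put $a=\Tr(\beta\gamma_t)$. Let $m$ be a positive integer with
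\begin{equation}\label{eq:m}
t^m\geq\max\{2^n,|a|,|\beta|\}.
\end{equation}
Then there are $B\neq0$ in $R$ and $Q$ in $\Z[T]$, of $T$-degree less than $\lambda^2m$, such that
$$
\Tr(\gamma B)=aQ .
$$
\end{theorem}

What matters is that~\eqref{eq:m} involves $2^n$ and not $t^n$. Let us outline the argument on the equation
$$
x^3-(t^3-1)y^3=q,
$$
which serves as an illustration in~\cite{AMZ3} too. Here $\xi^3=T^3-1$, and $\alpha=\xi_t(x-\xi_ty)$ has trace zero. Write $\alpha=\beta\gamma_t$ with $\gamma=(T-\xi)^{\pm n}$ and $\log|\beta|\ll\log(t|q|)$. We look for $B,Q$ of $T$-degree less than $D$ such that $\gamma B-\alpha Q$ vanishes to order $K$ at $T=t$, where $K/m$ and $D/K$ are large constants. This means $3K$ equations in $4D$ integer unknowns. After division by $\gamma_t$ their coefficients have size about $t^D$, so there is a solution of size about $t^{3K/4}$. The polynomial $\Tr(\gamma B)$ is then divisible by $(T-t)^K$ and has coefficients smaller than $t^K$. Hence it is zero. The $abc$ inequality for function fields now gives $n\ll m$. But we can take $m\ll(n+\log(t|q|))/\log t$, and so $n\log t\ll\log(t|q|)$ for large $t$, which is the required bound.

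Imposing the vanishing at the point of specialization is in the spirit of Gel'fond's method, as applied to algebraic functions and $G$-functions by D\`ebes~\cite{De}. We make no attempt to optimize $c$, and so we say nothing about the exponent $1+\varepsilon$ obtained for certain cubics in~\cite[Theorem 1.4]{AMZ3}.

Section~\ref{sec:ex} gives an example of even degree. In section~\ref{sec:aux} we prove three lemmas of a classical nature. Theorem~\ref{thm:lift} is proved in section~\ref{sec:lift}, and Theorems~\ref{thm:trace} and~\ref{thm:main} in section~\ref{sec:main}.

\section{An example}\label{sec:ex}

Take $P=X^4-T^3X-1$. At $T=\infty$ its zeros are $-T^{-3}+\cdots$ and $\zeta T+\frac13T^{-3}+\cdots$ with $\zeta^3=1$, so $\varrho=2$. From
$$
\xi(\xi-T)(\xi^2+T\xi+T^2)=1
$$
we see that $\xi$ and $\xi-T$ are units. The leading exponents of their conjugates form the independent vectors $(-3,1,1,1)$ and $(1,-3,1,1)$, which gives Assumption~\ref{ass}. Both $P$ and its resolvent cubic $Y^3+4Y-T^6$ are irreducible, as one checks at $T=1$. So the Galois group contains $A_4$ and the extension is primitive. Thus Theorem~\ref{thm:main} applies, for instance to $\Norm(x+y\xi_t+z\xi_t^2)=q$.

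\section{Auxiliary results}\label{sec:aux}

From now on $t$ is a large positive integer. Unless otherwise stated, the meaning of ``large'' and the constants implied by $O$ and $\ll$ depend effectively on $P$ and $u_1,\ldots,u_\varrho$ alone.

The Puiseux expansions at $T=\infty$ of the zeros of $P$ give $d$ embeddings of $\Q(T,\xi)$ into the field of complex Puiseux series in $1/T$. We denote these too by $\sigma_1,\ldots,\sigma_d$. For $f\in R$ the series $\sigma_if$ is a holomorphic function in a half-plane ${\rm Re}\,z>z_0$ independent of $f$ (we take principal values of fractional powers). We choose the numbering so that $(\sigma_if)(t)=\sigma_i(f_t)$. Complex conjugation of the coefficients induces an involution $i\mapsto\bar\imath$ of the indices. It describes the action of complex conjugation on the zeros of $P(t,X)$, and so it has $\varrho+1$ orbits.

We write $\deg$ for the leading exponent of a series. For non-zero $f\in R$ we have
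\begin{equation}\label{eq:sum}
\sum_i\deg\sigma_if=\deg\Norm f\geq0,
\end{equation}
with equality for units, which have norm $\pm1$. If $f\neq0$ is fixed and $t$ is large in terms of $f$, the leading term shows that
\begin{equation}\label{eq:size}
\log|\sigma_if_t|=(\deg\sigma_if)\log t+O_f(1),\qquad
\max_{|z-t|\leq1}|(\sigma_if)(z)|\leq2|\sigma_if_t|.
\end{equation}
Finally, for $\alpha=x_0+\cdots+x_{d-1}\xi_t^{d-1}$ in $R_t$ we have
\begin{equation}\label{eq:coord}
\max_l|x_l|\leq t^{O(1)}|\alpha|
\end{equation}
by Cramer's rule, because $\det(\sigma_i\xi_t^l)^2$ is a non-zero integer.

The first lemma is the usual reduction modulo units (compare~\cite[Lemma 3.2]{AMZ3}).

\begin{lemma}\label{lem:units}
Suppose that Assumption~\ref{ass} holds.

{\rm(a)} In the notation~\eqref{eq:gamma} we have $n\ll\max_i\deg\sigma_i\gamma$.

{\rm(b)} For large $t$, every $\alpha\in R_t$ of non-zero norm can be written as $\beta\gamma_t$, with $\gamma$ as in~\eqref{eq:gamma}, $\beta\in R_t$ and $|\beta|\leq t^{O(1)}|\Norm\alpha|^{1/d}$.
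\end{lemma}

\begin{proof}
If all the $\deg\sigma_i\gamma$ are zero, then the characteristic polynomial of $\gamma$ over $\Z[T]$ has constant coefficients. So $\gamma$ is an algebraic number and $n=0$. Hence the vectors $v_j=(\deg\sigma_iu_j)_i\in\Q^d$ $(j=1,\ldots,\varrho)$ are linearly independent. Therefore $n\ll\max_i|\deg\sigma_i\gamma|$, and (a) follows because these degrees have sum zero.

The space $V$ of $y\in\R^d$ with $\sum_iy_i=0$ and $y_i=y_{\bar\imath}$ for all $i$ has dimension $\varrho$. It contains the vectors $\ell_j=(\log|\sigma_i(u_j)_t|)_i$. By~\eqref{eq:size} we have $\ell_j=v_j\log t+O(1)$, so for large $t$ they form a basis of $V$. Write
$$
\big(\log|\sigma_i\alpha|-\tfrac1d\log|\Norm\alpha|\big)_i=r_1\ell_1+\cdots+r_\varrho\ell_\varrho
$$
with real $r_j$. Then (b) holds with $e_j=\lfloor r_j\rfloor$.
\end{proof}

The proof shows that Assumption~\ref{ass} amounts to the independence of the $v_j$. So when suitable units exist they can be found by searching through $R$, and our constants are effective in terms of $P$ alone.

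The second lemma is the easy case of Eisenstein's theorem. Let $\delta=P_X(T,\xi)$, a non-zero element of $R$, and put
$$
\partial_kf=\frac{\delta^{2k}}{k!}\,\frac{d^kf}{dT^k}\qquad(k=0,1,2,\ldots).
$$

\begin{lemma}\label{lem:eis}
Each $\partial_k$ maps $R$ into $R$.
\end{lemma}

\begin{proof}
By Leibniz's rule $\tau(f)=\sum_k(\partial_kf)w^k$ is a ring homomorphism from $R$ to $\Q(T,\xi)[[w]]$. As $\tau(T)=T+\delta^2w$, it suffices to show that $\tau(\xi)\in R[[w]]$. Since $\delta\neq0$, the series $\tau(\xi)$ is the only zero of $P(T+\delta^2w,X)$ with constant term $\xi$. Now
$$
\delta^{-2}P(T+\delta^2w,\xi+\delta y)=y+P_T(T,\xi)w+(\hbox{terms of degree $\geq2$ in $w,y$})
$$
has coefficients in $R$. Solving recursively we find a zero $y\in wR[[w]]$, and then $\tau(\xi)=\xi+\delta y$.
\end{proof}

The third lemma is the functional analogue of Theorem~\ref{thm:trace}. Bounds of this type go back to Mason~\cite{Ma}. The Wronskian argument is that of Brownawell and Masser~\cite{BM} and Voloch~\cite{Vo}, and primitivity plays the same part as in~\cite[Corollary 3.4]{AMZ3}.

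\begin{lemma}\label{lem:fun}
Suppose that $\Q(T,\xi)/\Q(T)$ is primitive. Let $f\in R$ be non-zero, and suppose that $\Norm f$ and $\Tr f$ have degree at most $s$, where $s\geq1$. Then $\max_i\deg\sigma_if\ll s$.
\end{lemma}

\begin{proof}
Put $f_i=\sigma_if$ for $i=1,\ldots,d$. Put $f_0=\Tr f$ if this is non-zero, and $f_0=1$ otherwise. In both cases $f_0,\ldots,f_d$ are non-zero and linearly dependent over $\C$. For non-empty $J\subseteq\{0,\ldots,d\}$ let
$$
\Lambda_J=\det\big(f_i^{(k)}/f_i\big)_{i\in J,\ 0\leq k<|J|}.
$$
This is the Wronskian of the $f_i$ $(i\in J)$ divided by their product, so it vanishes exactly when they are linearly dependent over $\C$. The Galois group $G$ of $P$ over $\Q(T)$ permutes the indices $1,\ldots,d$ and fixes the index $0$. It commutes with $d/dT$, so $g\Lambda_J=\pm\Lambda_{gJ}$ for $g\in G$.

Differentiation does not raise degrees, so $\deg\Lambda_J\leq0$ for all $J$. The polynomial $F=(\Norm\delta)^{2d}f_0f_1\cdots f_d$ has degree $O(s)$, and $F\Lambda_J$ is integral over $\Z[T]$ by Lemma~\ref{lem:eis}. If $\Lambda_J\neq0$, then $\prod_{g\in G}g(F\Lambda_J)$ is a non-zero polynomial, and therefore
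\begin{equation}\label{eq:wr}
-|G|\deg F\leq\deg\Lambda_J\leq0.
\end{equation}

Join two distinct indices $i,j$ by an edge if they belong to some minimal linearly dependent set of indices $I$. In that case $I\setminus\{i\}$ and $I\setminus\{j\}$ index two bases of the same $\C$-vector space. Their Wronskians are non-zero and differ by a constant factor. So $f_i/f_j$ is a constant multiple of $\Lambda_{I\setminus\{i\}}/\Lambda_{I\setminus\{j\}}$, and~\eqref{eq:wr} gives
\begin{equation}\label{eq:edge}
|\deg f_i-\deg f_j|\ll s.
\end{equation}

This graph on $\{0,\ldots,d\}$ is $G$-invariant and has at least one edge. If some edge contains $0$, then $0$ is joined to all of $1,\ldots,d$ by transitivity. If not, the components of $1,\ldots,d$ form a $G$-invariant partition of $\{1,\ldots,d\}$ with a part of size at least two, and by primitivity there is only one part. In either case any two of $1,\ldots,d$ are connected by a path of length at most $d$, so~\eqref{eq:edge} holds for all $i,j\geq1$. The lemma now follows from~\eqref{eq:sum}.
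\end{proof}

\section{Proof of Theorem~\ref{thm:lift}}\label{sec:lift}

We use Siegel's Lemma in its simplest form~\cite[Lemma 2.9.1]{BG}: a system of $M$ homogeneous linear equations in $N>M$ unknowns, with integer coefficients of absolute value at most $A$ (where $A\geq1$), has a non-zero integer solution with entries of absolute value at most $(NA)^{M/(N-M)}$.

Let $\lambda$ be a positive integer, to be fixed below, and put
$$
K=\lambda m,\qquad D=\lambda K.
$$
We suppose that $t$ is large and that $t\geq\max\{\lambda,d+2\}$. In this section the implied constants, and the constants $c_1,c_2$, do not depend on $\lambda$.

\medskip\noindent{\it The construction.}
We look for $B\in R$ and $Q\in\Z[T]$ of $T$-degree less than $D$ such that
\begin{equation}\label{eq:system}
\gamma_t^{-1}\big(\partial_k(\gamma B)\big)_t=\beta\,(\partial_kQ)_t\qquad(0\leq k<K).
\end{equation}
The unknowns are the integer coefficients of $T^j\xi^l$ in $B$ and of $T^j$ in $Q$, where $0\leq j<D$ and $0\leq l<d$. Their number is
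$$
N=(d+1)D=(d+1)\lambda^2m\leq t^{4m}.
$$
By Lemma~\ref{lem:eis}, and because $\gamma$ is a unit, the linear equations~\eqref{eq:system} have coefficients in $R_t$. Taking coordinates we obtain $M=dK$ equations over $\Z$.

The image under $\sigma_i$ of a coefficient in~\eqref{eq:system} is $(\sigma_i\delta_t)^{2k}$ times the $k$-th Taylor coefficient at $z=t$ of one of the functions
$$
z^j\,(\sigma_i\xi)(z)^l\,\frac{(\sigma_i\gamma)(z)}{(\sigma_i\gamma)(t)},\qquad z^j\,\sigma_i\beta.
$$
On the disc $|z-t|\leq1$ we have $|z^j|\leq t^De^{D/t}\leq t^{D+K}$ and $|(\sigma_i\xi)(z)^l|\leq t^{O(1)}$. Applying~\eqref{eq:size} to each of the $n$ factors $u_j^{\pm1}$ of $\gamma$, we also have there
$$
\left|\frac{(\sigma_i\gamma)(z)}{(\sigma_i\gamma)(t)}\right|\leq2^n\leq t^m.
$$
Moreover $|\beta|\leq t^m$ and $|\delta_t|^{2k}\leq t^{O(K)}$. By Cauchy's inequality and~\eqref{eq:coord}, the coefficients of our $M$ equations are therefore bounded by some $A\geq1$ with $NA\leq t^{D+c_1K}$. Siegel's Lemma provides $(B,Q)\neq(0,0)$ satisfying~\eqref{eq:system}, with coefficients of absolute value at most
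$$
t^{\kappa K},\qquad\hbox{where}\quad\kappa=\frac{d(\lambda+c_1)}{(d+1)\lambda-d}.
$$

\medskip\noindent{\it The size of the trace.}
Put
$$
E=\Tr(\gamma B)-aQ\in\Z[T].
$$
For $f\in R$ let $\|f\|$ be the sum of the absolute values of its coefficients in the basis $T^j\xi^l$. Each of the maps $f\mapsto u_j^{\pm1}f$ and $f\mapsto\Tr f$ is given by a fixed matrix over $\Z[T]$, and so multiplies $\|f\|$ by at most a constant. Hence $\|E\|\leq2^{O(n+1)}\|B\|+|a|\,\|Q\|$. Using~\eqref{eq:m} and $\|B\|+\|Q\|\leq t^{4m+\kappa K}$ we get
$$
\max\{\|E\|,\|Q\|\}\leq t^{\kappa K+c_2m}=t^{(\kappa+c_2/\lambda)K}.
$$
As $\lambda\to\infty$, the number $\kappa+c_2/\lambda$ tends to $d/(d+1)$. We fix $\lambda$ so that it is less than $1$. Then
\begin{equation}\label{eq:small}
\max\{\|E\|,\|Q\|\}<t^K.
\end{equation}

\medskip\noindent{\it The vanishing.}
By~\eqref{eq:system}, and since $\sigma_i\delta_t\neq0$, each of the functions
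\begin{equation}\label{eq:van}
\big(\sigma_i(\gamma B)\big)(z)-\sigma_i(\beta\gamma_t)\,Q(z)\qquad(i=1,\ldots,d)
\end{equation}
vanishes to order at least $K$ at $z=t$. Their sum is $E(z)$, so the monic polynomial $(T-t)^K$ divides $E$ in $\Z[T]$. But in a non-zero multiple of $(T-t)^K$ the lowest non-zero coefficient is divisible by $t^K$. Thus~\eqref{eq:small} forces $E=0$.

It remains to see that $B\neq0$. Some $\sigma_i(\beta\gamma_t)$ is non-zero. So if $B=0$, then~\eqref{eq:van} shows that $(T-t)^K$ divides $Q$, and~\eqref{eq:small} forces $Q=0$ as well. This contradicts $(B,Q)\neq(0,0)$.\qed

\section{Proof of Theorems~\ref{thm:trace} and~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Put $a=\Tr\alpha$ and $Z=t\,|\Norm\alpha|\,(1+|a|)$. Write $\alpha=\beta\gamma_t$ as in Lemma~\ref{lem:units}(b), so that $|\beta|\leq Z^{O(1)}$. The least positive integer $m$ with~\eqref{eq:m} satisfies
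\begin{equation}\label{eq:mlog}
m\log t\ll n+\log Z.
\end{equation}
Take $B,Q$ from Theorem~\ref{thm:lift}. The numbers $\deg\sigma_iB$ are bounded above by $O(m)$, and then~\eqref{eq:sum} shows that $|\deg\sigma_iB|\ll m$. The non-zero element $\gamma B$ has norm $\pm\Norm B$ and trace $aQ$, both of degree at most $O(m)$. By Lemma~\ref{lem:fun},
$$
\deg\sigma_i\gamma=\deg\sigma_i(\gamma B)-\deg\sigma_iB\leq O(m)\qquad(i=1,\ldots,d).
$$
So $n\ll m$ by Lemma~\ref{lem:units}(a), and~\eqref{eq:mlog} gives
$$
n\log t\leq c_3(n+\log Z)
$$
with an effective constant $c_3$. As soon as $\log t\geq2c_3$ it follows that $t^n\leq Z^{2c_3}$. Hence
$$
|\alpha|\leq|\beta|\,|\gamma_t|\leq Z^{O(1)}t^{O(n)}\leq Z^{O(1)},
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Now the constants may depend on $W$ too. Choose an equation
$$
\psi_0x_0+\cdots+\psi_{d-1}x_{d-1}=\psi
$$
holding on $W$, with $\psi,\psi_0,\ldots,\psi_{d-1}$ in $\Z[T]$ and some $\psi_l\neq0$. For large $t$ its specialization holds on $W_t$. The trace form is non-degenerate, so there is $\theta\neq0$ in $\Q(T,\xi)$ with $\Tr(\theta\xi^l)=\psi_l$ for $0\leq l<d$. After multiplying the equation by a non-zero element of $\Z[T]$ we may suppose that $\theta\in R$.

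Given a solution, put $\eta=x_0+\cdots+x_{d-1}\xi_t^{d-1}$ and $\alpha=\theta_t\eta$. By~\eqref{eq:size} we have $t^{-O(1)}\leq|\sigma_i\theta_t|\leq t^{O(1)}$ for large $t$. Thus
$$
0<|\Norm\alpha|\leq t^{O(1)}|q|,\qquad|\Tr\alpha|=|\psi(t)|\leq t^{O(1)}.
$$
Theorem~\ref{thm:trace} gives $|\eta|\leq t^{O(1)}|\alpha|\leq t^{O(1)}|q|^c$, and then~\eqref{eq:coord} gives $\max_l|x_l|\leq t^C|q|^c$.
\end{proof}

\end{document}
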